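\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Large deviations for the distance of the\\ random adjacent transposition walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}

\medskip\noindent Berestycki and Durrett showed that the random adjacent transposition walk on $n$ symbols is at distance about $\sqrt{2nt/\pi}$ from its start when $n\ll t\ll n^3$. We compute the exponential cost of departing from this law. On the scale $\sqrt{nt}$ the cost is of order $n$, and we find the rate function for the whole lower tail and for an interval above the mean. For all larger scales $x$ with $n+\sqrt{nt}\ll x\ll n^2$, the cost of reaching distance $x$ is asymptotic to $tI(x/t)$ for one explicit function $I$. Its formula comes from an exact solution of the walk on a cycle.

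\medskip\noindent\textbf{Keywords} random walk, adjacent transpositions, inversions, large deviations

\section{Introduction}

Put one particle on each site of $\{1,\dots,n\}$. At rate 1, choose one of the $n-1$ edges uniformly and exchange the particles at its ends. Let $X_t(i)$ be the position of the particle that started at $i$. The least number of adjacent transpositions that undoes $X_t$ is
$$D_t=\#\{i<j:X_t(i)>X_t(j)\}.$$
Write $a\ll b$ if $a/b\to0$ as $n\to\infty$. Our starting point is Theorem 4 of Berestycki and Durrett \cite{bd}.

\medskip\noindent\textbf{Theorem 0.} \emph{If $n\ll t\ll n^3$, then $D_t/\sqrt{nt}\to y_0:=\sqrt{2/\pi}$ in probability.}

\medskip\noindent We ask how unlikely the other values of $D_t$ are.

\subsection{Deviations on the typical scale}

Let $\mu$ be the normal law with mean 0 and variance 2, and let $H$ denote relative entropy. For a law $\nu$ on $\Rr$ and $y>0$, put
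$$\Gamma(\nu)=\frac12\iint|z-z'|\,\nu(dz)\nu(dz'),\qquad J(y)=\inf\{H(\nu|\mu):\Gamma(\nu)=y\}.$$
The function $J$ is convex and vanishes only at $y_0=\Gamma(\mu)$.

\begin{theorem}\label{typ}
Suppose $n\ll t\ll n^3$.

\smallskip\noindent{\rm(a)} For $0<y\le y_0$, \ $n^{-1}\log P(D_t\le y\sqrt{nt})\to-J(y)$.

\smallskip\noindent{\rm(b)} There is an absolute constant $y_1>y_0$ such that $n^{-1}\log P(D_t\ge y\sqrt{nt})\to-J(y)$ for $y_0\le y\le y_1$. For $y>y_1$ the lower limit is at least $-J(y)$.

\smallskip\noindent{\rm(c)} Uniformly in $0\le x\le\sqrt{nt}$,
$$\log P(D_t\le x)=-n\log\frac{\sqrt{nt}}{n+x}+O(n).$$
\end{theorem}

In particular the convergence in Theorem 0 is exponentially fast, and its exact rate is known for every small tolerance. The cheapest way to deviate is to give the displacements, divided by $\sqrt{t/n}$, the same law $\nu$ everywhere.

\subsection{Deviations above the typical scale}

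When the particles have to travel at positive speed, they can no longer be treated as independent. To describe what happens, fix $\theta>0$ and let
$$G(\kappa)=\sum_{d\ge1}\frac{\sinh d\kappa}{\sinh d\theta}\quad(|\kappa|<\theta),\qquad g(k)=\sum_{d\ge1}\frac{\sin dk}{\sinh d\theta}.$$
Then $G$ is an increasing bijection from $(-\theta,\theta)$ to $\Rr$. We will see that there is a symmetric random variable $\alpha$ with
\begin{equation}\label{alpha}
Ee^{i\zeta\alpha}=\Big(\frac1{2\pi}\int_0^{2\pi}e^{\zeta g(k)}\,dk\Big)^{-1},\qquad\zeta\in\Rr.
\end{equation}
Define
$$\psi(\theta)=E\,\frac1{G'(G^{-1}(\alpha))},\qquad I(v)=\sup_{\theta>0}\{\theta v-\psi(\theta)\}.$$

\begin{theorem}\label{main}
If $t=t(n)>0$ and $n+\sqrt{nt}\ll x\ll n^2$, then
$$\log P(D_t\ge x)\sim-t\,I(x/t).$$
Here $I(v)\sim3v^2/4$ as $v\to0$, and $I(v)\sim v\log v$ as $v\to\infty$.
\end{theorem}

The formula fails on the scale $\sqrt{nt}$ by Theorem 0, and on the scale $n^2$ because $D_t\le\binom n2$. We deduce it from the following result.

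\begin{theorem}\label{mgf}
If $\theta=\theta(n)>0$ is bounded, $\theta^2t\gg n$ and $\theta t\ll n^2$, then
$$\log Ee^{\theta D_t}\sim t\,\psi(\theta).$$
The function $\psi$ is infinitely differentiable on $(0,\infty)$. It satisfies $\psi(\theta)\sim\theta^2/3$ as $\theta\to0$, and it is of order $e^\theta$ as $\theta\to\infty$.
\end{theorem}

Thus the absence of a phase transition observed in \cite{bd} persists in these large deviations.

\medskip\noindent\textbf{Open Problem.} We do not obtain the exact upper tail at $x=y\sqrt{nt}$ for fixed $y>y_1$. We conjecture that Theorem \ref{typ}(b) holds with $y_1=\infty$.

\subsection{Related work}

Exact formulas for the mean distance are due to Eriksen \cite{er} and Bousquet-M\'elou \cite{bm}, who also found its asymptotics in every regime. The closest work on large deviations is that of Kotowski and Vir\'ag \cite{kv}. They take $t$ of order $n^{2+\eps}$, $0<\eps<1$, and consider displacements of order $n$, hence distances of order $n^2$. They prove an upper bound in terms of a Dirichlet energy, and a matching lower bound for a class of incompressible flows. The distances considered here are $o(n^2)$, so they vanish in that scaling.

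Several tools are borrowed. Section 3 adapts the replacement estimate of Kipnis, Olla and Varadhan \cite{kov} and Yau's entropy argument \cite{yau}. The operators $A_i$ of Section 4 are the dynamical Hamiltonians of a twisted Heisenberg chain. Their relation to a Calogero--Moser matrix is an instance of a known duality between quantum and classical integrable systems, see \cite{mtv,gzz}; we prove the case that we need. The use of an inversion relation goes back to Stroganov \cite{st}. The comparison of small boxes with a periodic system in Section 5.3 is modeled on the variational principle for tilings \cite{ckp}.

\section{Displacements and inversions}

From now on each edge rings at rate 1 and we stop at time $s=t/(n-1)$. Write $D=D_t$, and let $\Delta_i$ be the displacement of particle $i$. One particle performs a folded simple random walk, so $E|\Delta_i|\le\sqrt{2s}$. The constant $C$ may change from line to line.

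We also use the \emph{cycle}, in which the edge $(n,1)$ rings too. Lift this process to an $n$-periodic one on $\Zz$. Then $\Delta_i$ is the lifted displacement, and $\ell=\ell_s$ is the number of inversions modulo translation by $n$.

An inversion $i<j$ requires $j-i<2\max(|\Delta_i|,|\Delta_j|)$. Charge it to the particle that moved further. With $U_R=\sum_{i=1}^n|\Delta_i|\one_{\{|\Delta_i|>R\}}$ we get, on the path and on the cycle,
\begin{equation}\label{far}
\#\{\text{inversions with }j-i\ge2R\}\le4U_R.
\end{equation}
In particular $D\le4U_0$ and $ED\le4n\sqrt{2s}$.

\begin{lemma}\label{ui}
Let $\theta>0$ be bounded with $\theta s\ll n$. For every $C$ there is an $A$ such that $E\exp(C\theta U_{A\theta s})\le e^n$ for large $n$, on the path and on the cycle.
\end{lemma}

\begin{proof}
Let $S$ be a set of particles. The sum of their displacements jumps by $+1$ and by $-1$ at rates that are at most $|S|$ and differ by at most 1. Hence
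\begin{equation}\label{lin}
E\exp\Big(\lambda\sum_{i\in S}\Delta_i\Big)\le\exp\big(2|S|s(\cosh\lambda-1)+s(e^{|\lambda|}-1)\big).
\end{equation}
This remains true if each $\Delta_i$ is stopped at its own stopping time. The positive and negative displacements contribute at most $\max_S\sum_{i\in S}(\pm2\Delta_i-R)$ to $U_R$. By Cauchy--Schwarz and \eqref{lin}, $Ee^{\lambda U_R}\le2^n\exp(s(e^{4\lambda}-1))$ whenever $\lambda R\ge s(\cosh4\lambda-1)$. Take $\lambda=C\theta$ and $A$ large.
\end{proof}

We will often give the particles $K$ colors. Let $S_e$ act on functions of the coloring by exchanging the ends of the edge $e$. If $\mathcal L$ is a matrix indexed by colorings, and $\lambda$ is the top eigenvalue of its symmetric part, then differentiating the $\ell^2$ norm gives
\begin{equation}\label{fk}
(e^{s\mathcal L}\one)(\eta)\le K^{n/2}e^{s\lambda}.
\end{equation}
The same bound holds for time-dependent $\mathcal L$ if $\lambda$ bounds all the top eigenvalues.

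\section{The typical scale}

In this section $1\ll s\ll n^2$ and $\xi_i=\Delta_i/\sqrt s$. Split the sites into intervals, called blocks, whose least length tends to infinity. Let $p_B$ be the empirical law of the $\xi_i$ for the particles that start in the block $B$. Let $p_B'$ be the same for those that end in $B$. For a function $\Phi$ of a law, set
$$\Sigma(\Phi)=\sum_B|B|\Phi(p_B),\qquad\Sigma'(\Phi)=\sum_B|B|\Phi(p'_B).$$
Write $W(p,\nu)$ and $\|p-\nu\|$ for the $L^1$ and $L^2$ distances between the distribution functions $F_p$ and $F_\nu$. Since $\Gamma(p)=\int F_p(1-F_p)$, the function $\Gamma$ is concave and Lipschitz for $W$. With $\phi_\nu(z)=\int|z-z'|\nu(dz')$ we have
\begin{equation}\label{gini}
\Gamma(p)=\int\phi_\nu\,dp-\Gamma(\nu)-\|p-\nu\|^2.
\end{equation}

\begin{lemma}\label{sand}
Suppose the blocks have length at most $w\ll\sqrt s$, and let $\Gamma_\nu(p)=\Gamma(p)+2\|p-\nu\|^2$. Then, with deterministic error terms,
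$$\tfrac12(\Sigma+\Sigma')(\Gamma)-o(n)\le D/\sqrt s\le\tfrac12(\Sigma+\Sigma')(\Gamma_\nu)+o(n).$$
\end{lemma}

\begin{proof}
For sites $a,x$, let $F(a,x)$ be the fraction of the particles starting in the block of $a$ that end to the right of $x$. Let $F'(a,x)$ be the fraction of those ending in the block of $x$ that start to the left of $a$. Each of the sums $\sum_{a,x}F(1-F')$ and $\sum_{a,x}F'(1-F)$ counts the inversions, except for pairs that share an initial or a final block. Averaging the two,
$$D=\frac12\sum_{a,x}\big[F(1-F)+F'(1-F')+(F-F')^2\big]+O(nw).$$
For $a\in B$ we have $\sum_xF(1-F)=\sqrt s\,\Gamma(p_B)+O(w)$, and similarly for $F'$. This gives the lower bound.

For the upper bound let $F^*(a,x)=1-F_\nu((x-a)/\sqrt s)$. Then $\frac12(F-F')^2\le(F-F^*)^2+(F'-F^*)^2$ and $\sum_x(F-F^*)^2\le\sqrt s\,\|p_B-\nu\|^2+O(w)$. The same holds for $F'$.
\end{proof}

\subsection{Comparison with independent walks}

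Fix a finite family of smooth functions with a common period, and assign one of them, $f_i$, to each particle. The estimates below are uniform in the assignment. For $0\le\tau\le1$ let $\xi_i(\tau)$ be the displacement at time $s\tau$ divided by $\sqrt s$, and put
$$\beta_i(\tau,z)=\int e^{f_i(z+\sqrt{1-\tau}\,z')}\mu(dz'),\qquad b_i=\partial_z\log\beta_i,\qquad M_\tau=\prod_i\frac{\beta_i(\tau,\xi_i(\tau))}{\beta_i(0,0)}.$$
Let $b_{(x)}=b_i(\tau,\xi_i(\tau))$, where $i$ is the particle at $x$, and let $V=\sum_xb_{(x)}b_{(x+1)}$. Exchanging $i$ with its right neighbor $j$ multiplies $M_\tau$ by
$$1+\frac{b_i-b_j}{\sqrt s}+\frac1s\Big(\frac{\beta_i''}{2\beta_i}+\frac{\beta_j''}{2\beta_j}-b_ib_j\Big)+O(s^{-3/2}).$$
The first order terms telescope when summed over the edges, and $\partial_\tau\beta_i=-\beta_i''$. So there is a mean one martingale of the form $M_\tau\exp(\int_0^\tau V+o(n))$. It is the density of a probability measure $Q$, and it is at most $e^{Cn}$.

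For small $\delta>0$, take blocks with lengths between $\delta\sqrt s$ and $2\delta\sqrt s$, and let
$$V^\delta=\sum_B|B|\Big(\frac1{|B|}\sum_{x\in B}b_{(x)}\Big)^2\ge0.$$

\begin{lemma}\label{rep}
For large $n$, $\log E_Q\exp(\pm\int_0^\tau(V-V^\delta))\le\eps_\delta n$, where $\eps_\delta=C\delta\log(1/\delta)$.
\end{lemma}

\begin{proof}
Color particle $i$ by $f_i$ and by the value of $i/\sqrt s$ modulo the period, rounded to accuracy $\delta$. There are $O(1/\delta)$ colors. Up to $O(\delta)$, the number $b_{(x)}$ equals a function $u_x$ of the time, the block and the color at $x$. So, up to $O(\delta n)$, the difference $V-V^\delta$ is a sum, over the edges $(x,x+1)$ inside blocks, of averages of
$$u_xu_{x+1}-u_yu_{y'}$$
over distinct $y,y'$ in the same block $B$. These two products are related by a product of adjacent transpositions that uses each edge of $B$ at most four times. The quadratic form of their difference at a unit vector $h$ is therefore at most $C\sum_{e\subset B}\|S_eh-h\|$ in absolute value.

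Multiply the potential by $\pm1/\delta$ and add the generator. On the time scale $\tau$, the resulting quadratic form is at most
$$Cn+\sum_e\Big(C\sqrt s\,\|S_eh-h\|-\frac s2\|S_eh-h\|^2\Big)\le Cn.$$
By the Feynman--Kac formula and \eqref{fk}, $\log E\exp(\pm\delta^{-1}\int_0^\tau(V-V^\delta))\le Cn\log(1/\delta)$. The same holds under $Q$, since its density is at most $e^{Cn}$. Jensen's inequality finishes the proof.
\end{proof}

Since $EM_1\le e^{o(n)}E_Q\exp\int_0^1(V^\delta-V)$ and $\delta$ is arbitrary, we obtain
\begin{equation}\label{ind}
\log E\exp\sum_if_i(\xi_i)\le\sum_i\log\int e^{f_i}d\mu+o(n).
\end{equation}

\begin{lemma}\label{var}
If $\Phi$ is convex and Lipschitz for $W$, then
$$\log Ee^{\Sigma(\Phi)}\le n\sup_p\{\Phi(p)-H(p|\mu)\}+o(n).$$
The same holds for $\Sigma'$.
\end{lemma}

\begin{proof}
Let $\pi:\Rr\to[-A,A]$ be the $4A$-periodic folding map, and let $\Phi_A(p)=\Phi(p\circ\pi^{-1})$. Then $\Sigma(\Phi)\le\Sigma(\Phi_A)+CU_{A\sqrt s}/\sqrt s$. By H\"older's inequality and Lemma \ref{ui} with $\theta=1/\sqrt s$, it is enough to treat $r\Phi_A$ with $r>1$ close to 1 and $A$ large. The suprema converge as $r\to1$ and $A\to\infty$. Indeed, they can all be restricted to one sublevel set of $H(\cdot|\mu)$, on which $|z|$ is uniformly integrable.

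The laws on $[-A,A]$ form a compact set. On it, $r\Phi$ is within $\eps$ of the maximum of finitely many minorants $p\mapsto\int f\,dp$ with $f$ continuous. Each of these satisfies
$$\log\int e^{f\circ\pi}d\mu=\sup_p\Big\{\int f\circ\pi\,dp-H(p|\mu)\Big\}\le\sup_p\{r\Phi_A(p)-H(p|\mu)\}.$$
Approximate each $f\circ\pi$ uniformly by a smooth periodic function. There are $e^{o(n)}$ ways to choose one function for each block, and \eqref{ind} applies to each choice. The claim for $\Sigma'$ follows because $X_t^{-1}$ has the law of $X_t$ and $\mu$ is symmetric.
\end{proof}

\subsection{The rate function}

In terms of the quantile function $q$ of $\nu$, we have $\Gamma(\nu)=\int_0^1(2u-1)q(u)\,du$ and $H(\nu|\mu)=\int_0^1(q^2/4-\log q')+\text{const}$. So $J$ is convex and continuous on $(0,\infty)$, and the infimum defining it may be restricted to symmetric laws. Let
$$J^*(\theta)=\sup_y\{\theta y-J(y)\}=\sup_\nu\{\theta\Gamma(\nu)-H(\nu|\mu)\}.$$

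\begin{proof}[Proof of the upper bounds in Theorem \ref{typ}(a),(b)]
We claim that
\begin{equation}\label{cl}
\log Ee^{\theta D/\sqrt s}\le nJ^*(\theta)+o(n)\qquad\text{for all }\theta\le2/5.
\end{equation}
If $\theta\le0$, then $\theta\Gamma$ is convex. So \eqref{cl} follows from the first inequality of Lemma \ref{sand}, Cauchy--Schwarz and Lemma \ref{var}.

Let $0<\theta\le2/5$. By compactness and strict concavity, $\theta\Gamma-H$ has a unique maximizer $\nu=\nu_\theta$, which is symmetric. By \eqref{gini} it also maximizes $\theta\int\phi_\nu\,dp-H(p|\mu)$. Hence its density is proportional to $\exp(\theta\phi_\nu(z)-z^2/4)$.

Since $0\le\phi_\nu(z)-\phi_\nu(0)\le|z|$, this density is at most $e^{\theta^2}/\sqrt{4\pi}\le1/3$. Therefore $(\log\nu)''=2\theta\nu-1/2\le-1/5$. The transport inequality for uniformly log-concave laws \cite{gl} then gives $W(p,\nu)^2\le10H(p|\nu)$. Together with Pinsker's inequality,
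$$\|p-\nu\|^2\le W(p,\nu)\sup|F_p-F_\nu|\le\sqrt5\,H(p|\nu).$$
By \eqref{gini}, $\Gamma_\nu$ is convex and
$$\theta\Gamma_\nu(p)-H(p|\mu)=J^*(\theta)+\theta\|p-\nu\|^2-H(p|\nu)\le J^*(\theta).$$
Now \eqref{cl} follows as before, from the second inequality of Lemma \ref{sand}.

Put $y_1=\Gamma(\nu_{2/5})$. It exceeds $y_0$ because $\nu_{2/5}\ne\mu$. The function $J$ has a subgradient $\theta\le0$ at each $y\le y_0$, and a subgradient in $[0,2/5]$ at each $y\in[y_0,y_1]$. Markov's inequality and \eqref{cl} give the bounds.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{typ}(a),(b)]
Let every $f_i$ equal one smooth, even, periodic function $f$, and let $\nu$ be proportional to $e^f\mu$. Such laws approximate any symmetric law of finite entropy, in both $\Gamma$ and $H$. We will show that
\begin{equation}\label{tilt}
D/(n\sqrt s)\to\Gamma(\nu)\text{ in $Q$-probability},\qquad H(Q|P)\le nH(\nu|\mu)+o(n).
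\end{equation}
This suffices, since $\log P(\mathcal A)\ge-(H(Q|P)+\log2)/Q(\mathcal A)$ for any event $\mathcal A$, and $J$ is continuous.

For $\tau>0$ let $\nu_\tau$ have density $\beta(\tau,\cdot)/\beta(0,0)$ with respect to $N(0,2\tau)$. By symmetry $\int b\,d\nu_\tau=0$. Pinsker's inequality gives $c(\int b\,dp)^2\le H(p|\nu_\tau)$, with $c>0$ independent of $\tau$. Apply Lemma \ref{var} for $\Sigma'$ at time $s\tau$ to
$$\Phi(p)=\int\log\frac{\beta(\tau,\cdot)}{\beta(0,0)}\,dp+c\Big(\int b(\tau,\cdot)\,dp\Big)^2.$$
It gives $\log E[M_\tau e^{cV^\delta(\tau)}]\le o(n)$. By Jensen's inequality under $Q$ and Lemma \ref{rep},
$$cE_QV^\delta(\tau)\le E_Q\int_0^\tau V+o(n)\le\int_0^\tau E_QV^\delta+\eps_\delta n+o(n).$$
Apply Gronwall's lemma to the bounded function $\limsup_nE_QV^\delta(\tau)/n$, and let $\delta\to0$. We get $E_Q\int_0^1V\le o(n)$.

Now use the blocks of Lemma \ref{sand}. Since $\nu$ has Gaussian tails, $W(p,\nu)^2\le CH(p|\nu)$, see \cite{gl}. Lemma \ref{var} gives
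$$\log E\big[M_1\exp(\eps\Sigma(W(\cdot,\nu)))\big]\le C\eps^2n+o(n).$$
Using Jensen's inequality again and letting $\eps\to0$, we find $E_Q\Sigma(W(\cdot,\nu))=o(n)$. The same holds for $\Sigma'$. Since $\|p-\nu\|^2\le W(p,\nu)$, Lemma \ref{sand} gives the first half of \eqref{tilt}. Also $E_Q\log M_1=nH(\nu|\mu)+o(n)$, which gives the second.
\end{proof}

\subsection{Small distances}

\begin{proof}[Proof of Theorem \ref{typ}(c)]
A permutation is determined by the numbers of inversions $(i,j)$ with given $i$. So at most $(e(n+x)/n)^n$ permutations have $x$ or fewer inversions.

For the lower bound, let $\mathcal G$ be the group that preserves consecutive blocks of length $w=\lfloor1+x/n\rfloor$, the last one possibly shorter. Its elements have at most $x$ inversions, and $|\mathcal G|\ge(w/C)^n$. The permutation at time $s$ has the law of $\sigma^{-1}\sigma'$, where $\sigma,\sigma'$ are independent copies of the permutation at time $s/2$. With probability at least $1/2$, $\sigma$ has at most $8n\sqrt s$ inversions. It then lies in one of at most $(C\sqrt s)^n/|\mathcal G|$ cosets of $\mathcal G$. By Cauchy--Schwarz, $P(\sigma^{-1}\sigma'\in\mathcal G)\ge(w/(C\sqrt s))^n$.

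For the upper bound it suffices to show that the return probability, which is the largest transition probability, is at most $(C/\sqrt s)^n$. It equals $\tr\exp(-s\sum_e(1-S_e))/n!$, where all colors are distinct. We use comparison, as in \cite{dsc}.

Choose $K$ with $2^K\le\sqrt s<2^{K+1}$. For a dyadic interval $B\subset\{1,\dots,n\}$ of length $2^k$, $1\le k\le K$, let $C_B=\sum(1-(i\,j))$, summed over $i$ in its left half and $j$ in its right half. Writing $(i\,j)$ as a product of adjacent transpositions shows that $C_B\le|B|^3\sum_{e\subset B}(1-S_e)$ as quadratic forms. Hence
$$s\sum_e(1-S_e)\ge\sum_Bc_BC_B,\qquad c_B=2^{K-2k-1}.$$
The $C_B$ commute. So the return probability is at most the chance that a product of independent permutations, with laws $\exp(-c_BC_B)$, is the identity.

Expose the factors from the largest interval to the smallest. Each must send the left half of its interval to a prescribed set. With $b=|B|$, the operator $C_B$ acts on these sets with eigenvalues $j(b+1-j)$, $0\le j\le b/2$, of multiplicities at most $\binom bj$, see \cite{ds}. So each factor succeeds with probability at most
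$$\binom b{b/2}^{-1}\big(1+\exp(-2^{K-k-2})\big)^b.$$
The second factors have product at most $C^n$. The binomial coefficients multiply to $\prod|B|!$ over the maximal intervals, which is at least $(\sqrt s/C)^n$.
\end{proof}

\section{Adjacent transpositions on a cycle}

Consider the cycle with $m$ sites, and fix $\theta>0$. The number of inversions is subadditive under composition. So $\Lambda_m(\theta)=\lim_{s\to\infty}s^{-1}\log Ee^{\theta\ell_s}$ exists, and
\begin{equation}\label{sub}
Ee^{\theta\ell_s}\ge e^{s\Lambda_m(\theta)}\qquad\text{for all }s.
\end{equation}

\begin{theorem}\label{cyc}
The random variable in \eqref{alpha} exists, and $\Lambda_m(\theta)/m\to\psi(\theta)$ as $m\to\infty$.
\end{theorem}

\subsection{A nilpotent matrix}

Counting the crossings of $i$ with the translates of $j$ gives
\begin{equation}\label{len}
\ell=\frac1m\sum_{i<j}|\Delta_i-\Delta_j|+O(m^2)=\max_\pi\sum_i(m+1-2\pi(i))\frac{\Delta_i}m+O(m^2),
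\end{equation}
where $\pi$ ranges over permutations. Also, $\Delta_i/m$ is within 1 of the net number of jumps of $i$ from site $m$ to site 1.

Put $z_i=e^{\theta(2i-m-1)}$. An arrangement $\eta$ puts distinct labels $\eta(x)\in\{1,\dots,m\}$ on the sites. For $x<m$ let $S_x$ exchange the sites $x$ and $x+1$. Let $S_mf(\eta)=(z_{\eta(1)}/z_{\eta(m)})f(\eta')$, where $\eta'$ is $\eta$ with the sites 1 and $m$ exchanged. By \eqref{len}, $\Lambda_m+m$ is the Perron eigenvalue of $\mathcal H=\sum_xS_x$.

Write $\eta^{ij}$ for $\eta$ with the labels $i$ and $j$ exchanged, and define
$$A_if(\eta)=\sum_{j\ne i}c_{ij}(\eta)f(\eta^{ij}),\qquad c_{ij}(\eta)=\frac{z_j}{z_i-z_j}+\one_{\{i\text{ is left of }j\}},$$
$$Rf(\eta)=z_{\eta(1)}f(\eta(2),\dots,\eta(m),\eta(1)).$$
Note that $c_{ij}=z_k/(z_i-z_j)$, where $k$ is whichever of $i,j$ is on the left. It follows that $\sum_iA_i=0$ and $RA_i=A_iR$. Moreover $R^m=1$, and $RS_x=S_{x+1}R$ with indices modulo $m$.

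For $x<m$, exchanging the sites $x,x+1$ changes $c_{ij}$ only if they carry $i$ and $j$. Hence
$$A_iS_x-S_xA_i=\one_{\{\eta(x)=i\}}-\one_{\{\eta(x+1)=i\}}.$$
Conjugating by $R$ extends this to $x=m$. Summing over $x$ shows that $A_i$ commutes with $\mathcal H$. So does $R$.

Let $\varphi$ be the left Perron vector of $\mathcal H$, normalized to be a probability measure. By uniqueness, $\varphi R=\varphi$ and $\varphi A_i=a_i\varphi$ for real numbers $a_i$ with sum 0. Applying $\varphi\mathcal H$ to the constant function gives $\Lambda_m=E_\varphi[z_{\eta(1)}/z_{\eta(m)}]-1$. Since $\varphi R^{-1}=\varphi$, we obtain
\begin{equation}\label{two}
E_\varphi z_{\eta(1)}=1,\qquad E_\varphi z_{\eta(2)}=1+\Lambda_m.
\end{equation}

Define $m\times m$ matrices by $\Pi_{ix}=\varphi(\eta(x)=i)$, $N_{xy}=\one_{\{x<y\}}$, $Z=\mathrm{diag}(z_i)$, and
$$L_{ii}=a_i,\qquad L_{ij}=\frac{z_j}{z_j-z_i}\quad(i\ne j).$$
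The matrix $\Pi$ is doubly stochastic.

\begin{lemma}\label{nil}
$L\Pi=\Pi N$, and $\Pi$ is invertible. In particular $L$ is nilpotent.
\end{lemma}

\begin{proof}
Apply $\varphi A_i=a_i\varphi$ to $\one_{\{\eta(x)=i\}}$. This gives $a_i\Pi_{ix}=\sum_{j\ne i}E_\varphi[c_{ij};\eta(x)=j]$. Equivalently, $(L\Pi)_{ix}$ is the probability that $i$ is to the left of site $x$, which is $(\Pi N)_{ix}$.

Let $\mathcal V$ be the column space of $\Pi$. It contains $\one$, it is invariant under $L$, and $L$ is nilpotent on it. Let $E_k$ be the generalized eigenspace of $L$ for $-k$. The definition of $L$ gives
\begin{equation}\label{rank}
(L+1)Z=ZL+\one z^{\sf T}.
\end{equation}
Thus $(L+k+1)^jZv-Z(L+k)^jv\in\mathcal V$ for all $v,j$, and so $ZE_k\subset\mathcal V+E_{k+1}$ for $k\ge0$. Therefore $\mathcal V+E_1+E_2+\cdots$ is invariant under $Z$. It contains $\one$ and the $z_i$ are distinct, so it is all of $\Rr^m$. Finally, $\tr L=0$ forces $E_k=0$ for $k\ge1$.
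\end{proof}

\begin{lemma}\label{mon}
$a_1\le a_2\le\dots\le a_m$.
\end{lemma}

\begin{proof}
The operators $\mathcal H$ and $A_i$, and hence the numbers $a_i$, are defined for any $0<z_1<\dots<z_m$. They are unchanged by a common rescaling of the $z_i$. The right Perron vector $\varphi'$ also satisfies $A_i\varphi'=a_i\varphi'$. For $j\ne i$ we have $\partial c_{ij}/\partial z_j=z_i/(z_i-z_j)^2>0$, so
$$\frac{\partial a_i}{\partial z_j}=\frac{\varphi\,(\partial A_i/\partial z_j)\,\varphi'}{\varphi\varphi'}>0.$$

Add a label $m+1$ and let $z_{m+1}\to\infty$. We claim that each $a_i$, $i\le m$, tends to its old value. The matrices $A_i$ converge. Their limits are block triangular with respect to the position of the new label, which can only move to the right, and their diagonal blocks are the old $A_i$. Take a subsequential limit of $\varphi$ and the $a_i$. Restrict the limiting measure to the leftmost position of the new label that it charges. This is a nonzero nonnegative left eigenvector of the old $A_i$. Pairing it with the old $\varphi'$ proves the claim. The same argument, with left and right exchanged, applies to a new label whose weight tends to 0.

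Now take the geometric sequence $z_1,\dots,z_{m+1}$ and $2\le i\le m$. Sending $z_{m+1}$ to infinity raises the $i$th eigenvalue to $a_i$. Sending $z_1$ to 0 instead lowers it to $a_{i-1}$, by scale invariance.
\end{proof}

\subsection{Asymptotics}

Let $a=\mathrm{diag}(a_i)$. Then
$$Z^{1/2}LZ^{-1/2}=a+T,\qquad T_{ij}=\frac1{2\sinh\theta(j-i)},\quad T_{ii}=0.$$
The Toeplitz matrix $T$ has symbol $ig$, and its norm is bounded by a constant $B=B(\theta)$.

\begin{lemma}\label{law}
$\max_i|a_i|=O(\log m)$, and the empirical law of the $a_i$ converges to a law satisfying \eqref{alpha}.
\end{lemma}

\begin{proof}
Let $M=(m^{-1}\sum a_i^{2p})^{1/2p}$. Expand $\tr(a+T)^{2p}=0$ and use H\"older's inequality for traces. This gives $M^{2p}\le(M+B)^{2p}-M^{2p}$, so $M\le3pB$. Taking $p$ of order $\log m$ proves the first claim.

By Lemma \ref{mon}, $\sum_i|a_{i+1}-a_i|=O(\log m)$. So $aT-Ta$ has trace norm $O(\log m)$. For each fixed $p\ge1$ it follows that
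$$0=\frac1m\tr(a+T)^p=\frac1m\sum_j\frac1{2\pi}\int_0^{2\pi}(a_j+ig(k))^p\,dk+o(1).$$
These relations determine the limiting moments recursively. The bound on $M$ shows that they belong to a unique law with an exponential moment. If $\alpha$ has this law, then $Ee^{i\zeta\alpha}\cdot\frac1{2\pi}\int_0^{2\pi}e^{-\zeta g}=1$ for small $\zeta$, and hence for all real $\zeta$ by analyticity. As $g$ is odd, this is \eqref{alpha}.
\end{proof}

For small $u$ let $\xi=u/(1+u)$, and define
$$e_x(u)=(1-\xi)\xi^{x-1},\qquad r(u)=\Pi e(u),\qquad P(u)=\sum_iz_ir_i(u).$$
We have $Ne=ue-\xi^m\one$. So Lemma \ref{nil} and \eqref{two} give
\begin{equation}\label{req}
Lr=ur-\xi^m\one,\qquad\sum_ir_i=1-\xi^m,\qquad P(0)=1,\qquad P'(0)=\Lambda_m.
\end{equation}
Put $u_0=e^{-2\theta}/6$.

\begin{lemma}\label{lyap}
For $0<u<u_0$, \ $m^{-1}\log P(u)\to EG^{-1}(u-\alpha)$.
\end{lemma}

\begin{proof}
Let $\kappa_i=G^{-1}(u-a_i)$, extended to $i\in\Zz$ by its end values. This sequence is monotone. Since $G(\kappa)\ge c/(\theta-\kappa)$ near $\theta$, Lemma \ref{law} gives $\max|\kappa_i|\le\theta-c/\log m$.

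Let $\rho_i=z_i^{1/2}r_i>0$, extended by zero, and regard $T$ as indexed by $\Zz$. By \eqref{req},
$$(T\rho)_k=G(\kappa_k)\rho_k-\xi^mz_k^{1/2},\qquad1\le k\le m.$$
Define $l_0=1$ and $l_i/l_{i-1}=e^{-\kappa_i}$, and write $(Tl)_k=(\eps_k-G(\kappa_k))l_k$. If $\kappa$ were constant, $\eps_k$ would vanish. Compare $l_{k+d}/l_k$ with $e^{-d\kappa_k}$, and use $\sum_k|\kappa_{k+d}-\kappa_k|\le2\theta|d|$. This gives
$$\sum_{k=1}^m|\eps_k|\le C\sum_{d\ge1}d^2e^{-cd/\log m}=O(\log^3m).$$

Now consider, for $0\le k\le m$,
$$F_k=\sum_{i\le k<j}T_{ij}(l_i\rho_j+l_j\rho_i)+\xi^m\sum_{i=1}^kz_i^{1/2}l_i.$$
All terms are nonnegative, so $F_k$ and $F_{k-1}$ are both at least $cl_k\rho_k$. Since $T$ is antisymmetric,
$$F_k-F_{k-1}=l_k(T\rho)_k+\rho_k(Tl)_k+\xi^mz_k^{1/2}l_k=\eps_kl_k\rho_k.$$
Hence $\log(F_m/F_0)=O(\log^3m)$.

For $i<j$, $T_{ij}$ is of order $e^{-\theta(j-i)}$. So, up to factors between $c$ and $C\log m$, we have that $F_0$ equals $e^{-\theta(m+1)/2}\sum r_i$ and the first sum in $F_m$ equals $e^{-\theta(m+1)/2}l_mP(u)$. The second sum in $F_m$ is at most $m\xi^mz_m^{1/2}l_m$. It is negligible, because $P(u)\ge1-\xi$ and $\xi<e^{-\theta}$. Therefore
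$$\log P(u)=\sum_{i=1}^m\kappa_i+O(\log^3m),$$
and Lemma \ref{law} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyc}]
We must differentiate Lemma \ref{lyap} at $u=0$. To justify this we show that $P$ has no zeros in $|u|<u_0$.

By \eqref{rank}, $ZLZ^{-1}=L+1-\one\one^{\sf T}$, so $ZLZ^{-1}\Pi=-\Pi N^{\sf T}$. Let $\tilde r=\Pi\tilde e$, where $\tilde e_x(u)=e_{m+1-x}(-u)$. Then both $r$ and $Z^{-1}\tilde r$ are power series solutions of $Lv=uv$ modulo $u^m$.

Any such solution is a multiple of $r$. Indeed, write $v=\Pi b$. Subtracting consecutive rows of $Nb=ub$ gives $b_{x+1}=\xi b_x$. Thus $Z^{-1}\tilde r=\tilde Pr$ modulo $u^m$, and summing the entries identifies $\tilde P=\sum\tilde r_i/z_i$. Multiplying by $Z$ and summing again gives
$$P(u)\tilde P(u)=1+O(u^m).$$
For $|u|\le1/3$, both $|P|$ and $|\tilde P|$ are at most $3e^{\theta m}$. By the Schwarz lemma, $|P\tilde P-1|\le10e^{2\theta m}(3|u|)^m<1$ when $|u|<u_0$ and $m\ge4$.

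So the functions $m^{-1}\log P$ are analytic in this disc, vanish at 0, and have real parts uniformly bounded above. They form a normal family. By Lemma \ref{lyap} and Vitali's theorem they converge, together with their derivatives. Since $G^{-1}$ has a bounded continuous derivative, \eqref{req} gives $\Lambda_m/m\to E(G^{-1})'(-\alpha)=\psi(\theta)$.
\end{proof}

We can now verify two of the properties of $\psi$. The right side of \eqref{alpha} and its derivatives in $(\theta,\zeta)$ decay exponentially in $\zeta$, locally uniformly in $\theta$. So $\alpha$ has a density $f_\theta(a)$ that is smooth in $(\theta,a)$ and decays rapidly in $a$, as do its derivatives. We have
$$\psi(\theta)=\theta\int_{-1}^1f_\theta(G(\theta y))\,dy.$$
Near $y=\pm1$, $|G(\theta y)|\ge c/(1-|y|)$, while its derivatives in $\theta$ grow at most like powers of $1/(1-|y|)$. Hence $\psi$ is smooth.

Next, $G'\ge1/\sinh\theta$ gives $\psi(\theta)\le e^\theta$. As $\theta\to\infty$ we have $E\alpha^2=\frac1{2\pi}\int_0^{2\pi}g^2=O(e^{-2\theta})$. So with probability at least $1/2$, $G^{-1}(\alpha)$ is bounded and $G'(G^{-1}(\alpha))=O(e^{-\theta})$. Thus $\psi(\theta)\ge ce^\theta$ for large $\theta$.

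\section{Above the typical scale}

The hypotheses of Theorem \ref{mgf} say that $\theta$ is bounded, $\theta^2s\to\infty$ and $\theta s\ll n$. We will prove that
\begin{equation}\label{goal}
\log Ee^{\theta D}\sim\begin{cases}ns\,\psi(\theta)&\text{if $\theta$ is fixed},\\ ns\,\theta^2/3&\text{if }\theta\to0.\end{cases}
\end{equation}
Letting $\theta\to0$ slowly enough that both lines apply shows that $\psi(\theta)\sim\theta^2/3$. Theorem \ref{mgf} then follows by passing to subsequences, using monotonicity in $\theta$ and continuity of $\psi$.

\subsection{Proof of the lower bound}

For fixed $\theta$ we know that $\Lambda_n(\theta)\sim n\psi(\theta)$. We also need
\begin{equation}\label{small}
\Lambda_n(\theta)\ge(1-O(\theta))\,n\theta^2/3\qquad\text{uniformly in }n.
\end{equation}
Assign the numbers $\lambda_i=\theta(2i-n-1)/n$ to the particles of the cycle in uniformly random order. Let $i$ exchange with its right neighbor $j$ at rate $1+d$, where $d=\lambda_i-\lambda_j$. The total rates into and out of any arrangement both equal $n$. So the uniform law is stationary, and the likelihood ratio is the product of $1+d$ over the jumps. By \eqref{len}, the sum of $d$ over the jumps is at most $\theta\ell+O(\theta n^2)$. Jensen's inequality gives
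$$\Lambda_n\ge nE[(1+d)(d-\log(1+d))],$$
where $(i,j)$ is a uniform pair of distinct labels. Since $Ed^2\ge2\theta^2/3$, this proves \eqref{small}.

Now run the path and the cycle with the same clocks. Let $B$ be the number of particles that visit site 1 or $n$ on the cycle. All other particles have the same trajectories in both processes. By \eqref{far},
$$\ell\le D+4U_R+4RB,\qquad R=A\theta s.$$
If $B>5\delta n$, then at least $\delta n$ particles reach displacement $\delta n$ in the same direction. By the stopped form of \eqref{lin}, this has probability at most $2^{n+1}\exp(-\theta\delta^2n^2+C\theta^2sn)$. Since $\theta n^2\gg\theta^2sn\gg n$, we get $\log Ee^{C\theta RB}=o(\theta^2sn)$ for all fixed $C$ and $A$.

For any $r>1$, H\"older's inequality, Lemma \ref{ui} and \eqref{sub} now give
$$\log Ee^{r\theta D}\ge rs\Lambda_n(\theta)-o(\theta^2sn).$$
Replace $\theta$ by $\theta/r$ and let $r\downarrow1$ to obtain the lower bounds in \eqref{goal}.

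\subsection{Proof of the upper bound for small $\theta$}

We begin with a reduction that serves both cases. Let $w=\lceil\eps\theta s\rceil$ and $R=A\theta s$, and let $K\ge4A/\eps+3$ be odd. Give particle $i$ the color $\lfloor i/w\rfloor$ modulo $K$. Let $\omega$ be the antisymmetric function with $\omega(c,c')=1$ when $c'-c\in\{1,\dots,(K-1)/2\}$ modulo $K$. Let $Y$ be the sum over all rings of $\omega(c,c')$, where $c$ and $c'$ are the left and right colors just before the ring.

Successive exchanges of a pair contribute opposite amounts. So $Y$ is the sum of $\omega$ over the inversions, and \eqref{far} gives
$$D\le Y+nw+8U_R.$$
By H\"older's inequality and Lemma \ref{ui}, it suffices to prove the upper bounds in \eqref{goal} for $Y$, with $K$ fixed.

Suppose $\theta\to0$. Fix $M$, and for a coloring $\eta$ let
$$\Omega(\eta)=\frac1{2M}\sum_{x<y}(M+1-(y-x))_+\,\omega(\eta_x,\eta_y).$$
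Then $|\Omega|\le Mn$. A ring at $(x,x+1)$ changes $Y+\Omega$ by
$$d_x=\frac1{2M}\sum_y\big(\omega(\eta_x,\eta_y)-\omega(\eta_{x+1},\eta_y)\big),$$
where $y$ runs over the sites of the window $[x-M,x+1+M]$ other than $x,x+1$. We apply \eqref{fk} to $\mathcal L=\sum_x(e^{\theta d_x}S_x-1)$. The exchange reverses the sign of $d_x$, so the symmetric part is $\sum_x(\cosh(\theta d_x)S_x-1)$. As a quadratic form this is at most
$$\sum_x\Big[\frac1{2M+1}\sum_{e\subset[x-M,x+1+M]}(S_e-1)+\cosh(\theta d_x)-1\Big].$$
Each bracket acts on a bounded number of sites. By first order perturbation theory, its top eigenvalue is $\frac12\theta^2\max Ed_x^2+O(\theta^4)$. Here $E$ averages over rearrangements of the window, and the maximum is over its contents.

Write $\omega_{ij}$ for the value of $\omega$ at two sites of the window. Exchangeability gives $E\omega_{12}\omega_{34}=0$. It also gives $E\omega_{12}\omega_{13}\le1/3$, because
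$$\omega_{12}\omega_{13}+\omega_{21}\omega_{23}+\omega_{31}\omega_{32}\le1.$$
So $\frac12Ed_x^2\le1/3+1/M$, except for the $O(M)$ windows cut off by the ends. Therefore
$$\log Ee^{\theta Y}\le2\theta Mn+n\log K+ns\theta^2\big(1/3+1/M+o(1)\big).$$
Since $\theta^2s\to\infty$ and $M$ is arbitrary, this is the required bound.

\subsection{Proof of the upper bound for fixed $\theta$}

We cut space and time into boxes in which the currents of all colors are nearly constant. In such a box the initial coloring can be restored cheaply on a cycle, and then Theorem \ref{cyc} applies.

Call two colorings of the $m$-cycle \emph{$(k,R)$-close} if, after some edge is cut, one is obtained from the other by a permutation of the resulting path with total displacement at most $k$ and maximal displacement at most $R$.

\begin{lemma}\label{ret}
Run the process on a path with $m$ sites for time $T$, from $\eta$ to a random coloring $\eta'$. For an integer $R$ and $0<\tau\le R$,
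$$E[e^{\theta Y};\ \eta'\text{ is $(k,R)$-close to }\eta]\le K^m\exp\Big((T+\tau)\Lambda_m+T+m\tau+4k\big(\theta+\log\tfrac{3R}\tau\big)\Big).$$
\end{lemma}

\begin{proof}
On the cycle let $\mathcal M_T(\eta,\eta')=E_\eta[e^{\theta Y};\eta_T=\eta']$. These nonnegative matrices form a semigroup and $Y\le\ell$, so $\mathcal M_T(\eta,\eta)\le e^{T\Lambda_m}$. The corresponding weight on the path is at most $e^T\mathcal M_T(\eta,\eta')$, since the extra edge is silent with probability $e^{-T}$.

If the colorings are close, the permutation between them has at most $4k$ inversions. Sort it by exchanging all inverted neighbors on odd and on even edges in turn. This takes at most $3R$ rounds. Indeed, for any threshold, the 0--1 pattern recording which targets exceed it is already sorted outside a window of $2R$ sites, and odd-even sorting sorts $j$ items in $j$ rounds \cite[\S5.3.4]{kn}. Giving each round time $\tau/(3R)$, we get
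$$\mathcal M_\tau(\eta',\eta)\ge e^{-m\tau}\big(e^{-\theta}\tau/(3R)\big)^{4k}.$$
Now use $\mathcal M_T(\eta,\eta')\mathcal M_\tau(\eta',\eta)\le e^{(T+\tau)\Lambda_m}$ and sum over $\eta'$.
\end{proof}

\noindent\emph{Grids.} Let $\mathcal N\ge|Y|$ be the number of rings by time $s$. Choose $A\ge1$ so that $E[e^{\theta\mathcal N};\mathcal N>Ans]\le1$. Fix a small $\gamma>0$, and put
$$\eps(\gamma)=\frac{3+\theta A}{\log(1/\gamma)},\qquad A_1=\frac{10A}\gamma,\qquad\beta=\frac\gamma{4K}.$$
Next choose a large integer $M$, and let $\delta=\eps(A_1/M)^{1/2}$. Finally choose a large integer $L$. All of these stay fixed as $n,s\to\infty$.

At scale $l\in\{1,\dots,L\}$, a \emph{box} has duration $T=M^{2l}$ and width $m=MT$. It consists of $M^2$ \emph{columns} of width $T/M$. Each column at scale $l+1$ is tiled by boxes at scale $l$. Tile the plane by boxes at scale $L$, with an integer offset in space and time, and keep those in the interior of the system. Subdividing them into boxes at scale $l$ gives a \emph{grid}. The number of grids is bounded.

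In a box, let $m$ \emph{strands} start from the bottom sites and follow the rings of the $m-1$ internal edges, ignoring the two side edges. The rings that move a fixed family of at most $\gamma ns/T$ strands are dominated in number by a Poisson variable with mean $2\gamma ns$. There are at most $e^{ns}$ families. So, outside an event of probability $O(e^{-\theta Ans})$, every grid satisfies:
\begin{itemize}
\item[($*$)] For $\gamma'\in\{\gamma,A_1/M\}$, any family of at most $\gamma'ns/T$ strands is moved by at most $\eps(\gamma')ns$ rings. At most $\eps(\gamma)ns$ rings are not internal to a box.
\end{itemize}
The outcomes on which ($*$) fails or $\mathcal N>Ans$ contribute $O(1)$ to $Ee^{\theta Y}$. We exclude them in the next three steps.

\medskip\noindent\emph{Choosing a grid.} In a box, let $j(e)\in\Zz^K$ list the net flows of the colors across the edge $e$. For the box or one of its columns, let $v$ be the average of $j(e)/T$ over the edges immediately to the right of its sites. Below, $|\cdot|$ is the $\ell^1$ norm. Call the box \emph{good} if
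\begin{itemize}
\item[(i)] its side edges ring at most $A_1T$ times in total, and
\item[(ii)] in each column, $v$ is within $1/M$ of its value for the box, and each initial color frequency is within $\beta/2$ of its value for the box.
\end{itemize}
We claim that in some grid at most $\frac\gamma4\,ns/(mT)$ boxes are not good. Choose the offset and the scale uniformly. The expected number of boxes failing (i) is at most $(2A/A_1)\,ns/(mT)=\frac\gamma5\,ns/(mT)$.

For (ii), let $\chi(v)=(1+\sum_cv_c^2)^{1/2}$. The gap of a box is the average of $\chi(v)$ over its columns minus $\chi(v)$ for the box. The partitions are nested and $\chi$ is convex. So the gaps, weighted by area and summed over all scales, total at most $ns+2\mathcal N$. Neighboring edges satisfy $|j(e)-j(e+1)|\le2$, so under (i) the box has $|v|\le2A_1+2M$. By strict convexity, a column that violates the condition on $v$ then forces a gap bounded below independently of $L$.

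For the frequencies, use the sum of their squares in place of $\chi$, at a fixed integer time. The gaps, weighted by width, total at most $n$ over all scales. Each integer time is the bottom of a row of boxes with probability at most $1/T$. Altogether, the boxes that satisfy (i) but not (ii) have expected area $O(ns/L)$. The claim follows when $L$ is large.

\medskip\noindent\emph{Good boxes.} In every box, replace each color whose initial frequency is less than $\beta$ by the most frequent color. Let the strands carry these new colors. Write $\bar\eta$, $\bar\eta'$, $\bar Y$ and $\bar\jmath$ for the initial coloring, final coloring, sum and flows of the resulting process. Mark a strand if it is at an end of the box when the adjacent side edge rings. Let $V$ be the number of internal rings that move a marked strand. We claim that if the box is good and $V\le\delta mT$, then
\begin{equation}\label{close}
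\bar\eta'\text{ is $(k,R)$-close to }\bar\eta,\qquad k=9\delta mT,\quad R=\lceil14A_1T/\beta\rceil.
\end{equation}

Merge the colors in the true flows $j$ in the same way. By (ii) and $|j(e)-j(e+1)|\le2$, the true flows across any two internal or right side edges differ by at most $6T/M$. Unmarked strands carry the true merged colors, and at most $A_1T$ strands are marked. Comparing ring by ring gives $\sum_e|\bar\jmath(e)-j(e)|\le4V$. Comparing the final color counts to the right of $e$ gives $|\bar\jmath(e)|\le6T/M+2A_1T\le3A_1T$.

Close the box into a cycle, with $\bar\jmath=0$ on the new edge. Cut the cycle at an internal edge $e_0$ that minimizes $|\bar\jmath-j|$. On the resulting path, match the sites of each color in $\bar\eta$ to those in $\bar\eta'$ in increasing order. The flow of this matching across $e$ is $h(e)=\bar\jmath(e)-\bar\jmath(e_0)$. All particles of one color that cross an edge do so in the same direction. So, for large $M$, the total displacement is
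$$\sum_e|h(e)|\le6mT/M+8V+3A_1T\le k.$$
If a particle moves a distance $d$, then all particles of its color that start on the $d$ sites it leaves must cross its last edge. By (ii) there are at least $\frac\beta2(d-2T/M)$ of them. Since $|h|\le6A_1T$, this forces $d\le R$ and proves \eqref{close}.

\medskip\noindent\emph{Summing over boxes.} For every box of every grid, let $F=\bar Y$ if \eqref{close} holds, and $F=0$ otherwise. In the chosen grid, ($*$) shows that $V$ sums to at most $\delta^2ns$ over the good boxes. So, for large $M$, each of the following classes has at most $\frac\gamma4\,ns/T$ members:
\begin{itemize}
\item the strands of boxes that are not good;
\item the strands of good boxes with $V>\delta mT$;
\item the marked strands of good boxes;
\item the strands whose color was replaced.
\end{itemize}
An internal ring that moves none of these contributes equally to $Y$ and to $\sum F$. Hence, by ($*$),
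$$Y\le\sum_{\text{boxes}}F+3\eps(\gamma)ns.$$

\medskip\noindent\emph{Conclusion.} Apply Lemma \ref{ret} with $\tau=\gamma T$. As $M\to\infty$, the ratio $R/\tau$ stays bounded, $\delta\to0$, and $\Lambda_m/m\to\psi(\theta)$. So for large $M$, at every scale and for every initial coloring of a box,
$$Ee^{\theta F}\le\exp\big(mT[(1+\gamma)\psi(\theta)+2\gamma]\big).$$
Given the past, the variables $F$ in one row of a fixed grid are independent. Use the Markov property row by row, and then sum over the grids. We obtain
$$\limsup\frac1{ns}\log Ee^{\theta Y}\le(1+\gamma)\psi(\theta)+2\gamma+3\theta\eps(\gamma).$$
Letting $\gamma\to0$ completes the proof of \eqref{goal} and of Theorem \ref{mgf}.\qed

\subsection{Tail probabilities}

\begin{proof}[Proof of Theorem \ref{main}]
The asymptotics of $I$ follow from those of $\psi$. By passing to a subsequence, assume that $x/t\to v\in[0,\infty]$. Note that $ED_t=O(\sqrt{nt})=o(x)$.

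If $0<v<\infty$, then $n\ll t\ll n^2$. So $t^{-1}\log Ee^{\theta D_t}$ tends to $\psi(\theta)$ for $\theta>0$. By Jensen's inequality it tends to 0 for $\theta\le0$. The limit is finite and differentiable on $\Rr$, and $I$ is continuous and nondecreasing. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz} gives the result.

If $v=0$, apply Theorem \ref{mgf} with $\theta=\lambda x/t$. It shows that $(t/x^2)\log Ee^{\theta D_t}\to\lambda^2/3$ for $\lambda>0$, and the limit is again 0 for $\lambda\le0$. The G\"artner--Ellis theorem gives
$$\log P(D_t\ge x)\sim-\frac{3x^2}{4t}\sim-tI(x/t).$$

If $v=\infty$, we must show that $\log P(D_t\ge x)\sim-x\log(x/t)$. Let $N_t$ be the number of jumps by time $t$ at total rate 1. The upper bound follows from $P(N_t\ge x)\le(et/x)^x$.

For the lower bound fix $\eps>0$, and let $t'=x/v'$ with $v'$ a large constant. By the first case, $\log P(D_{t'}\ge x)\sim-xI(v')/v'$. On the other hand, $P(N_{t'}>(1+\eps)x)\le(e/v')^{(1+\eps)x}$. Since $I(v')\sim v'\log v'$, the second probability is negligible compared with the first when $v'$ is large. Hence
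$$P\big(D_{t'}\ge x,\ N_{t'}\le(1+\eps)x\big)\ge e^{-O(x)}.$$
For $t\le t'$ we have $P(N_t=k)\ge(t/t')^kP(N_{t'}=k)$. Given the number of jumps, the law of the distance does not depend on the time. Therefore $P(D_t\ge x)\ge(t/x)^{(1+\eps)x}e^{-O(x)}$, and we let $\eps\to0$.
\end{proof}

\end{document}
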